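\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\begin{document}

\title{On Determining the Phase $\gamma$ in Neutral $B$ Decays\\
with Power Suppressed SU(3) Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two methods for obtaining the CKM phase $\gamma$ from time-dependent
$B_d$ and $B_s$ rates summed over charmless final states, with the mixing
phases as input. Both rest on U-spin sum rules that hold for any CP symmetric
sample of states. They require no amplitude analysis and no factorization, and
they retain annihilation and electroweak penguin contributions. The first method
gives $\gamma$ in closed form, with an exact expression for the error due to
arbitrary SU(3) breaking. For the fully inclusive charmless sample, assuming the
usual form of the heavy quark expansion, this error is of order $m_s/m_b$
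instead of $m_s/\Lambda_{\rm QCD}$, apart from a small calculable term. Power
counting puts it near $0.3^\circ$.
\end{abstract}
\maketitle

The CKM description of CP violation is tested by obtaining each angle of the
unitarity triangle from more than one kind of decay. The angle $\beta$ is known
from $B\to J/\psi K_S$, and $\gamma$ follows from $B\to DK$ with negligible
theoretical error \cite{BZ}. The latter decays involve only tree diagrams. A
second value of $\gamma$, from decays with penguin loops, is a test for new
interactions. Its worth depends on how accurately the hadronic matrix elements
can be eliminated.

Deshpande and Oh \cite{DO} proposed to eliminate them by relating
$B^0(t)\to\pi^0K_S$ to $B^0\to\pi^0\pi^0$ or $\eta K^0$ through flavor SU(3).
They neglected annihilation, took the strong phases to be SU(3) symmetric, and
used factorization for the ratio of tree amplitudes. Fleischer \cite{F} showed
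that annihilation can be kept if one uses decays related by the exchange
$d\leftrightarrow s$, such as $B_d\to\pi^+\pi^-$ and $B_s\to K^+K^-$. This U-spin
approach has been extended to other two-body modes \cite{G,SS} and, point by
point, to Dalitz plots \cite{BL}. Its error is of first order in $m_s/\Lambda$,
where $\Lambda$ is a hadronic scale. Double ratios and factorization have been
used to estimate or reduce this error \cite{DL,Fang}. The isospin analysis of
$B\to\pi\pi$ \cite{GL}, for which the last asymmetry has now been measured
\cite{B2}, avoids SU(3). It is limited by isospin breaking at about $1^\circ$
\cite{IB}. A different route was taken by Beneke, Buchalla and Dunietz
\cite{BBD,D}, who calculated the mixing-induced asymmetry of the inclusive
charmless $B_d$ rate. There the penguin term has to be computed, with errors
from higher orders in $\alpha_s$ and $\Lambda/m_b$.

In this letter we join the U-spin and inclusive approaches. We show that the
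mixing-induced terms of the $B_d$ and $B_s$ rates obey sum rules in which the
penguins cancel, whatever the number of channels and their CP admixture. The
first sum rule gives $\gamma$ through Eq.~(\ref{gamma}), with the exact error
(\ref{error}). The second needs fewer measurements and one calculated tree
coefficient. The sum rules involve no dynamical assumption, and they can be
applied to the sum of all charmless states. For that sample, given the form of
the heavy quark expansion assumed in Ref.~\cite{BBD}, the uncalculated error is
of order $(m_s/\Lambda)(\Lambda/m_b)$. This is one power of $\Lambda/m_b$ below
the error of the exclusive SU(3) methods, and one power of $m_s/\Lambda$ below
that of the inclusive calculation.

With $\lambda^q_i=V_{ib}V^*_{iq}$ and CKM unitarity, the Hamiltonian for
$b\to q$ transitions $(q=d,s)$ into charmless states is
\begin{equation}
H=\sum_{i=u,c}\lambda_i^qH_i^q+{\rm H.c.},\qquad
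H^q_i=\frac{4G_F}{\sqrt2}\Big[c_1O_1^i+c_2O_2^i+\sum_{k=3}^{12}c_kO_k\Big].
\label{H}
\end{equation}
Here $O_{1,2}$ are the current-current operators, and $O_{3-12}$ are the strong,
electroweak and dipole penguin operators, as defined in Ref.~\cite{DO}. Loops of
$u$ and $c$ quarks are part of the matrix elements. The coefficients $c_k$ are
real, so CP takes $H_i^q$ into $H_i^{q\dagger}$. The exchange
$d\leftrightarrow s$ takes $H_i^d$ into $H_i^s$. This includes the electroweak
penguins, because $d$ and $s$ have the same charge.

We define a sample by a real weight $w(f)$ on charmless final states of zero
strangeness. The label $f$ includes momenta and spins, and we require $w$ to be
equal on CP conjugate states. Let $A_f$ and $\bar A_f$ be the $B_q$ and
$\bar B_q$ amplitudes, with phase space absorbed. We neglect CP violation in
mixing and write the light eigenstate as $B_q+\mu_q\bar B_q$, with
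$CP|\bar B_q\rangle=|B_q\rangle$ and $\mu_q=\lambda_t^{q*}/\lambda_t^q$. The
weighted rates for an initial $B_q$ (upper signs) or $\bar B_q$ (lower signs) are
\begin{align}
\Gamma(t)=e^{-\Gamma_qt}\Big[&\frac{n+\bar n}{2}\cosh\frac{\Delta\Gamma_qt}{2}
-\Re I_q\,\sinh\frac{\Delta\Gamma_qt}{2}\nonumber\\
&\pm\frac{n-\bar n}{2}\cos\Delta M_qt\mp\Im I_q\,\sin\Delta M_qt\Big],
\label{rate}
\end{align}
where $\Delta\Gamma_q=\Gamma_L-\Gamma_H$, $n=\sum_fw|A_f|^2$,
$\bar n=\sum_fw|\bar A_f|^2$, and
\begin{equation}
I_q=\mu_q\sum_fw(f)A_f^*\bar A_f .
\end{equation}
Only the two complex numbers $I_d$ and $I_s$ will be needed.

Each $I_q$ depends on just three real hadronic quantities. To see this, regard
$a_i^q(f)=\langle f|H_i^q|\bar B_q\rangle$ as a vector in the space of final
states, and let $\Theta$ be the action of CP on that space. Then
$\bar A=\sum_i\lambda_i^qa_i^q$ and $A=\sum_i\lambda_i^{q*}\Theta a_i^q$. The
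operator $\Theta$ is Hermitian and commutes with $w$, so the matrix
$(a_i^q,\Theta w\,a_j^q)$ is Hermitian. It is contracted with the symmetric
product $\lambda^q_i\lambda^q_j$, and only its real part survives:
\begin{equation}
I_q=\mu_q\sum_{i,j=u,c}\lambda_i^q\lambda_j^q\,G^q_{ij},\qquad
G^q_{ij}=G^q_{ji}=\Re(a_i^q,\Theta w\,a_j^q).
\label{G}
\end{equation}
This structure is familiar from the width matrix element $\Gamma_{12}$
\cite{BBD,G12}. All strong phases and CP admixtures are contained in $G_{ij}^q$.

Let $\kappa=|V_{us}/V_{ud}|^2\approx0.053$ and $R_b=|\lambda_u^d/\lambda_c^d|$.
The first two rows of the CKM matrix are orthogonal, so
$V_{cd}^*/V_{cs}^*=-(V_{us}/V_{ud})(1+\epsilon)$ with
$\epsilon=V_{ub}V_{cb}^*/(V_{us}V_{cs}^*)$. We drop $|\epsilon|<10^{-3}$ and
obtain
\begin{equation}
\frac{\lambda_u^d}{\lambda_c^d}=-R_be^{-i\gamma},\qquad
\frac{\lambda_u^s}{\lambda_c^s}=\kappa R_be^{-i\gamma},\qquad
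\Big|\frac{\lambda_c^d}{\lambda_c^s}\Big|^2=\kappa .
\label{ckm}
\end{equation}
The mixing phases, defined by $e^{-i\phi_q}=\mu_q\lambda_c^q/\lambda_c^{q*}$,
are measured in $b\to c\bar cs$ decays, and $\phi_d=2\beta$. We introduce
positive normalizations $N_q$, to be fixed below, and set
\begin{equation}
E_q=\frac{e^{i\phi_q}I_q}{|\lambda_c^s|^2N_q},\qquad
X_q=\frac{R_b^2G^q_{uu}}{N_q},\qquad Y_q=\frac{R_bG^q_{uc}}{N_q},\qquad
Z_q=\frac{G^q_{cc}}{N_q}.
\end{equation}
Apart from small admixtures, $X$, $Y$ and $Z$ are the tree-tree, tree-penguin and
penguin-penguin terms. Equations (\ref{G}) and (\ref{ckm}) become
\begin{align}
E_d&=\kappa\,\big(X_de^{-2i\gamma}-2Y_de^{-i\gamma}+Z_d\big),\nonumber\\
E_s&=\kappa^2X_se^{-2i\gamma}+2\kappa Y_se^{-i\gamma}+Z_s .
\label{E}
\end{align}

We take the $B_s$ sample to be the $d\leftrightarrow s$ image of the $B_d$
sample. For $m_s=m_d$ the exchange is a symmetry $U$ of the strong and
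electromagnetic interactions, and it commutes with CP. Hence $a_i^s=Ua_i^d$ and
$G^s_{ij}=G^d_{ij}$, so with $N_s=N_d$
\begin{equation}
X_s=X_d,\qquad Y_s=Y_d,\qquad Z_s=Z_d .
\label{sym}
\end{equation}
Isospin is not used, and its violation causes no error.

We now turn to SU(3) breaking. Part of it cancels in any sum over states. Suppose
that $a_i^s=CU'a_i^d$ for both $i$, where $C$ is a number and $U'$ is any
isometry with $U'^\dagger\Theta w_sU'=\Theta w_d$. Then $G^s_{ij}=|C|^2G^d_{ij}$,
and Eq.~(\ref{sym}) holds exactly with $N_s/N_d=|C|^2$. Thus a CP conserving
unitary redistribution among equally weighted states has no effect, however large
it is. Examples are a rotation of $\eta$ into $\eta'$ and a norm preserving
displacement of resonance bands. For a restricted sample the rest of the breaking
is still of order $m_s/\Lambda$.

The situation is better when $w=1$ on all charmless states, with charmonium
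counted as charm. This sample is its own image. The matrix $G^q_{ij}$ is then the
charmless part of $\Gamma_{12}$. Following Ref.~\cite{BBD}, we assume that it has
a heavy quark expansion in local $\Delta B=2$ operators. This assumes local
duality. It also assumes that charmless and $c\bar c$ states can be separated at
short distances, which, as stressed in Ref.~\cite{BBD}, is not exact. We need
only the form of the expansion, which follows in three steps.

First, set $m_d=m_s=0$ in the short-distance coefficients. Every operator in
Eq.~(\ref{H}) changes the number of left-handed $q$ quarks by one and leaves the
number of right-handed ones unchanged. The product of two Hamiltonians therefore
matches at dimension six onto operators with two left-handed $q$ fields. These
are
\begin{equation}
Q=(\bar qb)_{V-A}(\bar qb)_{V-A},\quad Q_S=(\bar qb)_{S+P}(\bar qb)_{S+P},\quad
\tilde Q_S=(\bar q_\alpha b_\beta)_{S+P}(\bar q_\beta b_\alpha)_{S+P}.
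\end{equation}
One combination, equal to $Q_S+\tilde Q_S+Q/2$ at lowest order in $\alpha_s$, is
suppressed by $\Lambda/m_b$ \cite{G12}. We use it to eliminate $Q_S$. With
\begin{equation}
N_q=\frac{|\langle B_q|Q|\bar B_q\rangle|}{2M_{B_q}},\qquad
r_q=\frac{\langle B_q|\tilde Q_S|\bar B_q\rangle}{\langle B_q|Q|\bar B_q\rangle},
\label{N}
\end{equation}
the expansion reads
\begin{equation}
G^q_{ij}/N_q=g_{ij}+h_{ij}\,r_q+\rho^q_{ij},\qquad \rho^q_{ij}=O(\Lambda/m_b).
\label{HQE}
\end{equation}

Second, $g_{ij}$ and $h_{ij}$ are computed with massless $d$ and $s$ quarks. The
exchange $d\leftrightarrow s$ maps the diagrams for $q=d$ one to one onto those
for $q=s$. These coefficients are therefore independent of $q$ to all orders in
the strong and electromagnetic couplings.

Third, the remainder $\rho^q_{ij}$ contains explicit powers of $m_s/m_b$ and
matrix elements of operators of higher dimension. The latter are already of order
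$\Lambda/m_b$, and they differ between $B_s$ and $B_d$ by a fraction of order
$m_s/\Lambda$. Writing $\Delta$ for the difference between $s$ and $d$, we find,
up to logarithms,
\begin{equation}
\Delta\big(G_{ij}/N\big)=h_{ij}\,\Delta r+O(m_s/m_b).
\label{break}
\end{equation}

The first term of Eq.~(\ref{break}) is a perturbative coefficient times a lattice
matrix element, so it can be subtracted. It is also small. The bag parameters of
Ref.~\cite{HPQCD} give $r_s\approx0.20$ and, ignoring correlations,
$\Delta r=0.015\pm0.008$. At leading order the coefficients have the form
\cite{BBD}
\begin{equation}
\big(\tfrac12K_1+K_2\big)\,Q+(K_2-K_1)\,\tilde Q_S ,
\label{LO}
\end{equation}
with $(K_1,K_2)=(-0.39,\,1.25)$ for the tree-tree term and $(0.023,\,-0.063)$ for
twice the tree-penguin term. In both cases $h/g\approx1.6$, and $\Delta r$
changes the term by about $2\%$. Any contribution missed by Eq.~(\ref{HQE}), such
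as a duality violation, still obeys Eq.~(\ref{sym}) when $m_s=m_d$. It enters
only through its own SU(3) breaking.

We now describe the first method, which is valid for any sample. Multiplying
Eqs.~(\ref{E}) by suitable factors gives
\begin{align}
\frac{(e^{2i\gamma}+\kappa)E_d}{\kappa}
&=X_d(1+\kappa e^{-2i\gamma})-2Y_d(e^{i\gamma}+\kappa e^{-i\gamma})
+Z_d(e^{2i\gamma}+\kappa),\nonumber\\
\frac{(1+\kappa e^{2i\gamma})E_s}{\kappa}
&=\kappa X_s(e^{-2i\gamma}+\kappa)+2Y_s(e^{-i\gamma}+\kappa e^{i\gamma})
+Z_s(\kappa^{-1}+e^{2i\gamma}).
\end{align}
The imaginary parts of the two lines are $2W_d\sin\gamma$ and $2W_s\sin\gamma$,
where the same combination appears in both:
\begin{equation}
W_q=(Z_q-\kappa X_q)\cos\gamma-(1-\kappa)Y_q .
\label{W}
\end{equation}
Define the measurable quantities
\begin{equation}
D=E_d-\kappa E_s,\qquad L=\Im(E_s-\kappa E_d).
\end{equation}
Subtracting the two imaginary parts, we obtain for arbitrary SU(3) breaking
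\begin{equation}
\Im\big(e^{2i\gamma}D\big)=L-2\kappa\sin\gamma\,\Delta W .
\label{sum}
\end{equation}
Only one real hadronic quantity, $W$, has to be symmetric.

When Eq.~(\ref{sym}) holds we have $\Delta W=0$, and Eqs.~(\ref{E}) give
\begin{equation}
e^{2i\gamma}D=\kappa(1+\kappa)\big[(1-\kappa)X-2Ye^{i\gamma}\big].
\label{D}
\end{equation}
The real part is positive if $(1-\kappa)X>2Y\cos\gamma$. This is satisfied by the
inclusive sample, where $X>0$ and $|Y|\ll X$ \cite{BBD}. It selects one of the
two branches of Eq.~(\ref{sum}), and the extracted phase is
\begin{equation}
\hat\gamma=-\frac12\arg D+\frac12\arcsin\frac{L}{|D|}\pmod\pi .
\label{gamma}
\end{equation}
Neither $R_b$ nor any Wilson coefficient appears. The hadronic terms are
determined as well. The imaginary and real parts of Eq.~(\ref{D}) give $Y$ and
$X$, and then $\Re E_s$ gives $Z$. The three unknowns are thus fixed by the four
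data, so Eq.~(\ref{sum}) is the only linear relation among these data. The
solution $\gamma+\pi$ reverses the sign of $Y$. It is excluded if one accepts the
sign $Y<0$ found at leading order.

The error of Eq.~(\ref{gamma}) can be written exactly. By construction
$\Im(e^{2i\hat\gamma}D)=L$. We subtract Eq.~(\ref{sum}) and use
$e^{2i\hat\gamma}-e^{2i\gamma}=2i\sin(\hat\gamma-\gamma)\,e^{i(\hat\gamma+\gamma)}$
to find
\begin{equation}
\sin(\hat\gamma-\gamma)
=\frac{\kappa\sin\gamma\,\Delta W}{\Re\big[e^{i(\hat\gamma+\gamma)}D\big]}
\simeq\frac{\sin\gamma\,\Delta W}{(1+\kappa)\big[(1-\kappa)X-2Y\cos\gamma\big]},
\label{error}
\end{equation}
where the last form is valid to first order in the breaking. Since $W$ is linear
in $G_{ij}/N$, Eqs.~(\ref{break}) and (\ref{error}) give our main result. For the
inclusive sample, after the $\Delta r$ term is subtracted,
\begin{equation}
\hat\gamma-\gamma=O(m_s/m_b).
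\label{main}
\end{equation}
The ratio $N_s/N_d$ of Eq.~(\ref{N}) is known from the lattice. In the Standard
Model it also equals $(\Delta M_s/\Delta M_d)|V_{td}/V_{ts}|^2$, which can be
inserted as a function of $\beta$ and $\gamma$.

The coefficient in Eq.~(\ref{main}) is small, because Eq.~(\ref{W}) contains the
tree term only with a factor $\kappa$. For an estimate we take $\beta=22^\circ$,
$\gamma=66^\circ$ and $R_b=0.38$. Equation (\ref{LO}) gives
$G_{uc}/G_{uu}\approx-0.025$, or $Y/X\approx-0.07$. For $Z$, which is quadratic
in the penguin coefficients and would be measured, we allow $|Z|/X=0.1$. We let
each of $X$, $Y$ and $Z$ be broken by $5\%$, which is $2.5$ times $m_s/m_b$.
Adding the three effects in magnitude gives $|\Delta W|/X\approx0.0065$ and
\begin{equation}
|\hat\gamma-\gamma|\approx0.3^\circ .
\label{est}
\end{equation}

This method needs all four parts of $I_d$ and $I_s$. Three of them are read
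directly from Eq.~(\ref{rate}). Since $\Delta\Gamma_d$ is small, $\Re I_d$ is
more accessible with CP tags at the $\Upsilon(4S)$ \cite{FP}. Suppose one meson
decays to a CP eigenstate for which $\mu_d\bar A/A=e^{i\theta}$. The other then
decays to $f$ with an amplitude proportional to
\begin{equation}
(e^{i\theta}A_f-\mu_d\bar A_f)\cos\frac{\Delta M_dt}{2}
-i(A_f-e^{i\theta}\mu_d\bar A_f)\sin\frac{\Delta M_dt}{2},
\end{equation}
where $t$ is the difference of the decay times. We square this, sum over $f$, and
integrate over both signs of $t$ with the factor $e^{-\Gamma_d|t|}$. For
$J/\psi K_S$ and $J/\psi K_L$ tags, $e^{i\theta}=\mp e^{-2i\beta}$, and the
yields are proportional to
\begin{equation}
n+\bar n\pm2\Big[\cos2\beta\,\Re I_d-\frac{\sin2\beta}{1+x_d^2}\,\Im I_d\Big],
\qquad x_d=\frac{\Delta M_d}{\Gamma_d}.
\end{equation}
Their difference supplies $\Re I_d$.

The second method uses only the coefficients of $\sin\Delta M_qt$. We substitute
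$\lambda_c^q=-\lambda_u^q-\lambda_t^q$ in Eq.~(\ref{G}) and define
\begin{equation}
z_q=\frac{\lambda^q_u}{\lambda^q_t},\qquad
T_q=\frac{G^q_{uu}-2G^q_{uc}+G^q_{cc}}{N_q},\qquad
P_q=\frac{G^q_{cc}-G^q_{uc}}{N_q}.
\end{equation}
Then $I_q/N_q=|\lambda_t^q|^2(T_qz_q^2+2P_qz_q+Z_q)$. The last term is real, and
\begin{equation}
\Im I_q/N_q=2\,\Im(\lambda_u^q\lambda_t^{q*})\,(T_q\,\Re z_q+P_q).
\end{equation}
Unitarity gives
$\Im(\lambda_u^s\lambda_t^{s*})=-\Im(\lambda_u^d\lambda_t^{d*})=J$, with
$J=|\lambda_c^d|^2R_b\sin\gamma$. Therefore
\begin{equation}
\Sigma\equiv\frac{\Im I_d}{N_d}+\frac{\Im I_s}{N_s}
=-2J\,\big(T_d\,\Re z_d-T_s\,\Re z_s-\Delta P\big).
\label{S}
\end{equation}
The penguin term $P$ cancels in the symmetry limit. This is the mixing-induced
counterpart of the U-spin relation between direct CP asymmetries \cite{G}.

From the unitarity triangle, $R_b=\sin\beta/\sin(\beta+\gamma)$ and
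$z_d=(\sin\beta/\sin\gamma)\,e^{-i(\beta+\gamma)}$. Equation (\ref{ckm}) gives
$\Re z_s=-\kappa R_b\cos\gamma+O(\kappa^2)$. In the symmetry limit
Eq.~(\ref{S}) becomes
\begin{equation}
\Sigma=-2|\lambda_c^d|^2\,T\sin^2\!\beta\;k(\gamma),\qquad
k(\gamma)=\cot(\beta+\gamma)+\frac{\kappa\sin2\gamma}{2\sin^2(\beta+\gamma)}
+O(\kappa^2).
\label{S2}
\end{equation}
The function $k$ is monotonic for $|\cot(\beta+\gamma)|\le1$. So $\gamma$ follows
from $\Sigma$ once the tree coefficient $T$ is taken from the inclusive
calculation \cite{BBD}. Using $k'\simeq-1/\sin^2(\beta+\gamma)$, the shift due to
an error $\delta T$ and to the breaking $\Delta P$ is
\begin{equation}
\hat\gamma-\gamma\simeq k(\gamma)\sin^2(\beta+\gamma)\,\frac{\delta T}{T}
+\frac{\sin(\beta+\gamma)\sin\gamma}{\sin\beta}\,\frac{\Delta P}{T}.
\end{equation}
The first term is small because $\beta+\gamma$ is close to $90^\circ$. For the
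angles used above $k\approx0.055$, and a $20\%$ error in $T$ moves $\gamma$ by
$0.6^\circ$. The second term is governed by Eq.~(\ref{break}). With
$P/T\approx0.025$ the whole penguin shift is about $3.5^\circ$. In
Ref.~\cite{BBD} this shift has to be calculated. Here it is measured in $B_s$
decays, and a $5\%$ breaking leaves $0.2^\circ$.

Some limitations should be stated. Equations (\ref{sum}), (\ref{error}) and
(\ref{S}) are algebraic identities, but Eq.~(\ref{main}) depends on the expansion
(\ref{HQE}), which we have assumed and not proved. The numerical errors are power
counting estimates and not bounds. They lie below the isospin breaking error of
the $\pi\pi$ analysis, but they do not approach the theoretical accuracy of
$B\to DK$. Errors in the mixing phases must be added. In the first method they
shift $\gamma$ by about $-\delta\phi_d/2$ and $(Z/2\kappa X)\,\delta\phi_s$. The
inclusive measurement is also beyond present experiments. The charmless $|I_d|$
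is about $10^{-3}$ of the total width \cite{BBD}, and the accuracy (\ref{est})
requires $I_d$ and $I_s$ to about $10^{-5}$ of that width, with open and hidden
charm removed. Before then, Eq.~(\ref{sum}) can be applied to samples such as
$K^+K^-\pi^+\pi^-$ without resolving their resonances or CP content. In that case
the branch and the ratio $N_s/N_d$ must be supplied, and the error is of first
order in $m_s/\Lambda$.

To summarize, the mixing-induced terms of $B_d$ and $B_s$ rates, summed over any
CP symmetric charmless sample and its U-spin image, determine $\gamma$ together
with the tree and penguin terms. The three hadronic approximations of
Ref.~\cite{DO} are not needed, and electroweak penguins and isospin breaking
cause no error. For the inclusive sample the heavy quark expansion reduces the
uncalculated SU(3) breaking from order $m_s/\Lambda$ to order $m_s/m_b$. The
first method has the smaller theoretical error, while the second requires no CP
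tagging.

\end{document}
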